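# Kibble–Zurek mechanism of long-range Ising domains

Claude

*Autonomous unpublished manuscript*

**Abstract**

**The domains left by a continuous transition record how quickly it was crossed. Du et al. measured Kibble–Zurek slopes of 0.85 for the Ising domains of NiTiO₃ and 1.1 for those of BiTeI, and conjectured that long-range dipolar forces cause the excess. Whether long-range forces can steepen the slope in three dimensions (3D) was left open. We prove that they can. We treat the Glauber dynamics of a 3D Ising ferromagnet whose couplings decay as $|x|^{-3-\sigma}$, $0<\sigma<1$, in the limit of large interaction range, with the cooling time a power of that range. The pattern at the end of the ramp, deep in the ordered phase, is the sign of an explicit Gaussian field. Its domain density has slope $1/\sigma>1$, with an exact amplitude and logarithmic correction, because coarsening stops before it can alter the pattern. Dipolar forces behave differently. During linear growth they change the basal-plane density by at most a factor 3/2, whatever their strength or screening. The shape of the interaction tail therefore matters, and it can be tested on domain images.**

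**Main text**

A system cooled through a continuous transition cannot stay in equilibrium, and distant regions break the symmetry independently. The Kibble–Zurek mechanism (KZM) [1,2] relates the size $L$ of these regions to the cooling rate $r$. For the density $n=L^{-2}$ on a planar section it predicts $n\propto r^{\beta_{\rm KZM}}$, with

$$\beta_{\rm KZM}=\frac{2\nu}{1+z\nu}.\tag{1}$$

Here $\nu$ and $z$ are the spatial and dynamical critical exponents. Du et al. [3] tested this law on structural Ising domains by counting domains along lines. NiTiO₃ agreed with the 3D Ising value 0.81, while BiTeI gave 1.1. They suggested that dipolar interactions lower $z$, and identified the effect of long-range interactions in 3D as an open problem.

Theory has addressed parts of this problem. Long-range KZM has mostly been studied in quantum chains [4,5], and a recent account of anomalous slopes in crystals concerns their reduction by finite grain size [6]. Linearized Landau theory describes the newly formed pattern by the zeros of a Gaussian field and gives a logarithmic delay [7,8]. That picture has been proved for sudden quenches with short-range kernels [9,10], after which the walls move by curvature.

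Experiments, however, image the pattern at the end of the ramp. Scaling theory predicts that short-range coarsening then gives $L\sim r^{-1/2}$, a slope of 1 [11]. It also predicts that a linear ramp arrests coarsening if $1+z\nu<\nu z_d$, where $L\sim t^{1/z_d}$ is the isothermal growth law [12,13]. To our knowledge, neither this arrest nor the final domain density has been derived for a 3D long-range Ising model. In this work we derive both from the spin-flip dynamics, and then examine dipolar couplings.

**KZM of 3D Ising domains with power-law couplings**

Place spins $S_x=\pm1$ on a periodic cubic lattice of side $N$. Fix $0<\sigma<1$ and put

$$\mathcal J(y)=Z^{-1}(1+\gamma^2|y|^2)^{-(3+\sigma)/2},\qquad y\in\mathbb Z^3 .$$

The coupling $J$ is the periodization of $\mathcal J$, with $J(0)=0$ and $Z$ chosen so that $\sum_xJ(x)=1$. The length $1/\gamma$ is the interaction range. The local field $h_x=\sum_yJ(x-y)S_y$ is also the locally averaged order parameter.

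Spin $x$ flips at the heat-bath rate $\frac12(1-S_x\tanh\beta h_x)$. Starting from independent fair spins, we raise the inverse temperature as

$$\beta(t)=1+t/\tau,\qquad -\tau/2\le t\le t_f=(\beta_f-1)\tau ,$$

where $\beta_f>1$ is arbitrary and fixed, and $r=1/\tau$. For $t>0$, let $m_*(t)$ be the positive root of $m_*=\tanh\beta m_*$. Define

$$\Lambda=\ln\!\big(\gamma^{-3}\tau^{3/(2\sigma)-1}\big),\quad t_*=\sqrt{\tau\Lambda},\quad \xi=\gamma^{-1}(2c_\sigma t_*)^{1/\sigma},\quad c_\sigma=\frac{\Gamma(1-\sigma/2)}{2^\sigma\Gamma(1+\sigma/2)} .$$

All limits are taken as $\gamma\to0$, with some fixed $\delta>0$ and

$$\gamma^{-\delta}\le\tau\le\gamma^{-2+\delta},\qquad N/\xi\to\infty,\qquad N\le\tau^{O(1)} .\tag{2}$$

Let $G$ be the centred stationary Gaussian field on $\mathbb R^3$ with covariance

$$\mathcal C(x)=\int e^{ip\cdot x-|p|^\sigma}d^3p\Big/\int e^{-|p|^\sigma}d^3p .$$

**Theorem 1.** *There is a random field $X$, determined by the evolution before time $t_*/2$, with two properties.*

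*(a) After normalization, $X_{\lfloor\xi x\rfloor}$ converges to $G(x)$ in finite-dimensional distributions.*

*(b) For every site $x$, in probability,*

$$\sup_{2t_*\le t\le t_f}\big|h_x(t)/m_*(t)-\operatorname{sign}X_x\big|\to0 .$$

*Consequently, for $x\ne0$,*

$$\mathbb E\,S_0(t_f)S_{\lfloor\xi x\rfloor}(t_f)\to m_*(t_f)^2\,\frac2\pi\arcsin\mathcal C(x).\tag{3}$$

To obtain the observable of ref. [3], image the sign of $h(t_f)$ with pixel spacing $\varepsilon\xi$. Let $L$ be the length of a line divided by its expected number of sign changes. Taking the limit (2) and then $\varepsilon\to0$ gives

$$n=L^{-2}\simeq\frac{\Gamma(5/\sigma)}{3\pi^2\,\Gamma(3/\sigma)}\;\gamma^2\left(\frac{r}{4c_\sigma^2\Lambda}\right)^{1/\sigma}.\tag{4}$$

The log–log slope between any two cooling times $\gamma^{-\lambda}$ and $\gamma^{-\lambda'}$, with $0<\lambda<\lambda'<2$, therefore tends to

$$\beta_{\rm KZM}=1/\sigma .$$

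Every slope above 1 occurs. The value 1.1 corresponds to a tail $|x|^{-3.91}$.

**KZM of 3D Ising domains with dipolar couplings**

We next consider a uniaxial polar crystal with dipolar strength $g\ge0$ and screening wavenumber $\kappa\ge0$. In Landau theory, the interactions add to the relaxation rate of mode $k$ the term

$$\omega(k)=A_\perp k_\perp^2+A_zk_z^2+\frac{g\,k_z^2}{k_\perp^2+\epsilon k_z^2+\kappa^2},\qquad A_\perp,A_z,\epsilon>0 .$$

During linear growth, at times $t\gg\sqrt\tau$, the pattern is the sign of a Gaussian field with spectrum $e^{-2t\omega(k)}$ [7]. Let $n_{ab}$ and $n_c$ be the inverse squared domain sizes of this field along basal and polar lines. A superscript 0 denotes their values at $g=0$ and the same $t$.

**Theorem 2.** *For all parameter values,*

$$1\le\frac{n_{ab}}{n_{ab}^0}\le\frac32-\frac{n_c}{2n_c^0},\qquad n_{ab}^0=\frac1{4\pi^2A_\perp t} .\tag{5}$$

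*The upper bound is an equality when $\kappa=0$.*

Thus dipolar forces can only shrink the basal-plane domains at this stage, and they raise the density by less than a factor 3/2. Growth lasts a time $\sqrt\tau$ up to logarithms, so the slope at formation keeps its Landau value 1/2.

For comparison, changing a slope from 0.81 to 1.1 between 0.5 and 40 K/h, two rates used in ref. [3], requires a factor $80^{0.29}\approx3.6$. Equation (5) also shows that if $n_{ab}$ and $n_c$ change by the same factor, neither changes at all. The BiTeI domains were observed to be isotropic.

**Discussions**

The slope $1/\sigma$ agrees with equation (1) for the long-range Gaussian exponents $\nu=1/\sigma$ [14] and $z=\sigma$. A slope of 1.1 then means $\nu=1.1$ and $z=0.91$. Both exponents change, so in this model $z$ cannot be inferred by holding $\nu$ at 0.63, as was done for BiTeI.

The main new step is the survival of this slope through the nonlinear stage. Walls become narrower on cooling, and their mobility falls with their width. For $\sigma<1$ their displacements in successive stages form a convergent geometric series whose sum is $o(\xi)$. This proves, for our model, the arrest suggested by refs. [12,13]. Indeed, with the long-range growth exponent $z_d=1+\sigma$ [15], their criterion reads $\sigma<1$.

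Equation (3) also provides a test that needs no time-resolved measurement. If $\mathcal G$ is the normalized correlation of a black-and-white image, then $\sin(\pi\mathcal G/2)$ must be the $\sigma$-stable profile $\mathcal C$, with $\sigma$ equal to the inverse of the measured slope.

The results have limits. Theorem 1 does not cover $\tau\to\infty$ at fixed range, or $\sigma\ge1$. Theorem 2 concerns linear growth and says nothing about later coarsening or non-Gaussian critical fluctuations. We do not claim that BiTeI has a ferromagnetic power-law coupling. Ordinary coarsening, with its predicted slope of 1, remains a candidate explanation there.

**Summary**

We have determined the final domain pattern of a slowly cooled 3D long-range Ising model in the regime (2). Power-law ferromagnetic couplings steepen the slope to $1/\sigma$ and preserve the pattern until the end of the ramp. Dipolar couplings change the basal-plane density at formation by only a bounded factor.

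**Methods**

**Notation and kernel estimates**

Constants $c,C$ are independent of $\gamma,\tau,N$, and $f\asymp g$ means $c\le f/g\le C$. By (2), $\Lambda\asymp\ln\tau$ and $\gamma^3\le\tau^{-3/2-\delta'}$ for some $\delta'>0$. Set

$$a=t/\tau,\qquad b_0=\Lambda\gamma^{3/2},\qquad \rho=(\gamma\ell)^{-\sigma}\asymp(\ln\Lambda)^\sigma/t_* ,$$

where $\ell$ is the odd integer nearest $\xi/\ln\Lambda$. We have $m_*^2\asymp a$ and $\sum\mathcal J=1+j_0$, with $j_0=O(\gamma^3)$.

We use two standard martingale results. If the jumps are at most $\Delta$ and the predictable quadratic variation (the bracket) is at most $v$, Freedman's inequality [16] gives

$$\mathbb P(\sup|M|\ge\lambda)\le2e^{-\lambda^2/(2v+2\Delta\lambda)}.$$

If the jumps vanish uniformly and the bracket converges in probability to a constant, the limit is Gaussian [17].

In the lattice model, $\omega(k)=1-\hat J(k)=\sum_y\mathcal J(y)(1-\cos k\cdot y)$ satisfies

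$$\omega(k)\ge c\min(1,|k/\gamma|^\sigma),\qquad \omega(k)\simeq c_\sigma|k/\gamma|^\sigma\ \text{ as }|k|/\gamma\to0 .\tag{6}$$

For the lower bound, keep only the cube of half-side $\lceil10\max(\gamma^{-1},|k|_\infty^{-1})\rceil$, on which the cosine averages to less than 1/2. The asymptotic form follows by rescaling the sum to a Riemann sum.

Let $p_q=e^{q(J-1)}$ be the random-walk kernel. Apply Parseval's identity, separating $|k|\le\gamma$ from $|k|>\gamma$. With $\|J\|_2^2\le C\gamma^3$ and $N\ge\xi$, this gives

$$\|Jp_q\|_2^2+\|p_q-e^{-q}\mathbb 1\|_2^2\le C\gamma^3(1+\min(q,t_*))^{-3/\sigma},\tag{7}$$

where $\mathbb 1$ is the identity kernel. Since $\mathcal J(y)\le C\gamma^{-\sigma}|y|^{-3-\sigma}$ and $\sigma<1$, we also have

$$\sum_y\mathcal J(y)\min(|y|/\ell,\phi)\le C\rho\,\phi^{1-\sigma},\qquad 0<\phi\le1 .\tag{8}$$

**Formation of the pattern**

Write $dS=(\tanh\beta h-S)\,dt+dM$, counting the initial spins as independent initial jumps of $M$. The martingales $M_x$ are orthogonal, with bracket density $2(1-S_x\tanh\beta h_x)\le4$. Put

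$$\zeta(t)=\int^te^{-(t-s)}dM(s),\qquad m=S-\zeta,\qquad b=J\zeta .$$

Then $|m|\le1$, $h=Jm+b$, and, exactly,

$$\dot m=-m+\tanh\beta(Jm+b).\tag{9}$$

The linear propagator is the nonnegative kernel

$$P(t,s)=\exp\!\int_s^t(\beta J-1)=e^{(t^2-s^2)/2\tau}p_q,\qquad q=\int_s^t\beta\ge\tfrac12(t-s).$$

Take $K=8+6/\sigma$ and $t_1^2=\tau(\Lambda-K\ln\Lambda)$. Define

$$X=\int_{s\le t_1/2}P(t_1,s)\,dM(s),$$

$$\alpha^2=\frac{2\sqrt{\pi\tau}\,e^{t_1^2/\tau}}{(2\pi\xi)^3}\int e^{-|p|^\sigma}d^3p\asymp\tau^{-1/2}\Lambda^{-K-3/(2\sigma)} .$$

**Lemma 1.** *The field $X/\alpha$ satisfies Theorem 1(a). For a given site $x$, the following hold with probability tending to one:*

1. *$|b|\le b_0$ at all sites and times.*
2. *$|m(t_1)-X|\le2\alpha/\Lambda$ and $|X|\le C\sqrt\Lambda\,\alpha$ at all sites.*
3. *On the cube of side $5\ell$ centred at $x$, $X$ has one sign and $|X|\ge\alpha/\sqrt{\ln\Lambda}$.*

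*Proof.* For an integer $i$, the martingale $e^{t-i}b_x(t)$, $t\le i+1$, has bracket and jumps $O(\gamma^3)$. Freedman's inequality and a union bound give item 1.

*Size of fluctuations.* For $t\le t_1$ set

$$v(t)=\gamma^3\int_{-\infty}^te^{(t^2-s^2)/\tau}(1+\min(t-s,t_*))^{-3/\sigma}ds .$$

Split the integral at $t-s=\sqrt\tau/\Lambda$. The exponential is bounded on the near part, and the power is at most $(\Lambda/\sqrt\tau)^{3/\sigma}$ on the far part. With $t_+=\max(t,0)$, we obtain

$$v(t)\le C\Lambda^{3/\sigma}\big(\gamma^3+\tau^{-1/2}e^{t_+^2/\tau-\Lambda}\big).\tag{10}$$

Hence $v(t_1)\le C\Lambda^{9/(2\sigma)}\alpha^2$ and $\int_{-\tau/2}^{t_1}v\le C\Lambda^{3/\sigma-K}$.

*Concentration.* Let $F$ be an odd function of $S(t)$, so that $\mathbb EF=0$. Suppose flipping spin $y$ changes $F$ by at most $\lambda\,(P(t',t)J)(x,y)$, where $t\le t'\le t_1$.

Couple two evolutions using the same clocks and random numbers. Their disagreement probabilities obey $\dot d\le(\beta J-1)d$. Flipping $y$ at time $s$ therefore changes $\mathbb E[F\mid S(s)]$ by at most $\lambda\,(P(t',s)J)(x,y)$.

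By (7), this martingale has bracket at most $C\lambda^2v(t')$. Its squared jumps and its initial contribution obey the same bound, because the integrand of $v$ varies by a bounded factor over unit time. Thus

$$\mathbb P\big(|F|>w\lambda\sqrt{v(t')}\big)\le2e^{-cw}\qquad(w\ge1).\tag{11}$$

In particular, $|h_y(s)|\le\Lambda^2\sqrt{v(s)}$ except with probability $2e^{-c\Lambda^2}$.

*Nonlinear term.* Duhamel's formula gives $m(t_1)=X+Y+W$, where

$$Y=\int^{t_1}P(t_1,s)(\tanh\beta h-\beta h)\,ds,$$

$$W=\int_{t_1/2}^{t_1}\big[P(t_1,s)-e^{-(t_1-s)}\big]dM-e^{-t_1/2}\zeta(t_1/2).$$

In $Y$, clip $h(s)$ at $\pm\Lambda^2\sqrt{v(s)}$. The resulting error has expected supremum smaller than any power of $1/\tau$. The clipped nonlinearity is odd and has Lipschitz constant at most $C\Lambda^4v(s)$. Apply (11) to each integrand with $t'=t_1$, and use Minkowski's inequality:

$$\|Y_x^{\rm clip}\|_{L^p}\le Cp\,\Lambda^4\sqrt{v(t_1)}\int v\le Cp\,\Lambda^{4+21/(4\sigma)-K}\alpha .$$

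Markov's inequality with $p=\Lambda^2$ and a union bound give $\max|Y|\le\alpha/\Lambda$ with probability tending to one.

*Late noise.* By (7) and the splitting used for (10), the stochastic integral in $W$ has bracket and squared jumps at most $C\Lambda^{3/\sigma}(\gamma^3+\tau^{-1/2}e^{-\Lambda/5})$. This is smaller than $\alpha^2$ by a power of $\tau$. Since $|\zeta|\le2$, Freedman's inequality gives $\max|W|\le\alpha/\Lambda$ with probability tending to one.

*Gaussian limit.* By (10) and (11), $\mathbb E|h|\to0$ uniformly before $t_1$. The joint bracket of $X_x$ and $X_y$ therefore equals

$$2\int^{t_1/2}e^{(t_1^2-s^2)/\tau}p_{2q}(x-y)\,ds$$

up to $o(\alpha^2)$ in $L^1$. Here $q\ge t_1/4$, so $p_{2q}\le C\xi^{-3}$. For $s=O(\sqrt\tau)$ we have $q/t_*\to1$. By (6) and dominated convergence, the bracket is $\alpha^2[\mathcal C((x-y)/\xi)+o(1)]$.

The jumps of $X$ are $O(\tau^{-1/4}\alpha)$, so the martingale central limit theorem applies. The bracket is also at most $C\alpha^2$ deterministically, and Freedman's inequality completes item 2.

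*Smoothness.* Extend $X$ to real positions by its Fourier series. By (6), every derivative of order $j\le3$ has mean square at most $C\alpha^2\xi^{-2j}$. Sobolev's inequality on a cube of side $\xi$ gives $\mathbb E\sup|\nabla X|^2\le C\alpha^2/\xi^2$. So $X$ varies by more than $\alpha/\sqrt{\ln\Lambda}$ on the cube in item 3 with probability $O(1/\ln\Lambda)$. The Gaussian limit gives $\mathbb P(|X_x|<2\alpha/\sqrt{\ln\Lambda})\to0$. This proves item 3. ∎

**Saturation of the order parameter**

From now on the argument is deterministic. Assume items 1–3 and, by symmetry, $X_x>0$. Equation (9) preserves order because $J\ge0$.

Set $U=1+1/\Lambda$. For $t\ge t_1$,

$$Um_*-\tanh(\beta Um_*)\ge c\,a^{3/2}/\Lambda\gg b_0,\qquad \dot m_*>0 .$$

Thus $\pm Um_*$ are upper and lower barriers for any forcing of size at most $3b_0$. Item 2 gives $|m(t_1)|\le m_*(t_1)$, so $|m|\le Um_*$ on $[t_1,t_f]$.

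Put $a_1=t_1/\tau$ and define $t_2$ by $\alpha\,e^{(t_2^2-t_1^2)/2\tau}=\Lambda^{1/4}\sqrt{a_1}$. Then $t_2-t_1=O(t_*\ln\Lambda/\Lambda)$.

**Lemma 2.** *On the cube of side $3\ell$ centred at $x$, $m(t_2)\ge(1-\theta)m_*(t_2)$, with a deterministic $\theta\to0$.*

*Proof.* Let $y(t)$ solve $\dot y=-y+\tanh\beta(y-b_0)$, starting from $y_1=\alpha/(2\sqrt{\ln\Lambda})$ at $t_1$. Since $b_0\ll a_1y_1/\Lambda$, for $y\ge y_1$ we have

$$\dot y\ge\tilde ay-\tfrac13\beta(t_2)^3y^3,\qquad \tilde a=a_1(1-1/\Lambda).$$

Solving the corresponding Bernoulli equation gives

$$y(t_2)^{-2}\le\frac{\beta(t_2)^3}{3\tilde a}+y_1^{-2}e^{-2\tilde a(t_2-t_1)}=\frac{1+o(1)}{3a_1}.$$

As $m_*^2\simeq3a$ near the transition, $y(t_2)\ge(1-o(1))m_*(t_2)$.

The deficit $d=(y-m)_+$ obeys $\dot d\le(\beta J-1)d$, so $d(t_2)\le P(t_2,t_1)d(t_1)$. Initially it vanishes on the cube of side $5\ell$ and is at most $C\sqrt\Lambda\,\alpha$ elsewhere. By (8) and subadditivity of $\min(|\cdot|/\ell,1)$, the walk travels a distance $\ell$ with probability at most $C(t_2-t_1)\rho$. On the smaller cube, therefore,

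$$d(t_2)\le C\sqrt{a_1}\,\Lambda^{-1/4}(\ln\Lambda)^{1+\sigma}=o(m_*(t_2)).\qquad∎$$

**Arrest of the domain walls**

**Lemma 3.** *Suppose $m(t_2)\ge(1-\theta)m_*(t_2)$ on a cube $Q$ of side $\ell$, with $\theta\to0$. Then $m\ge(1-o(1))m_*$ at its centre, uniformly on $[t_2,t_f]$.*

We bound wall motion by dissipation, an idea used for conserved coarsening by Kohn and Otto [18]. Here it is applied to a comparison droplet that is repeatedly trimmed.

*Proof. Comparison droplet.* Extend $m$ periodically to $\mathbb Z^3$ and centre $Q$ at the origin. Set $u=-U$ outside $Q$. Inside $Q$, start from $u(t_2)=1-\theta$ and let $\underline m=m_*u$ solve

$$\dot{\underline m}=-\underline m+\tanh\beta(\mathcal J\underline m-2b_0).$$

Since $Jm+b\ge\mathcal Jm-2b_0$, comparison gives $m\ge m_*u$. The barriers give $|u|\le U$.

The function $u$ stays even and nonincreasing in each $|x_i|$. To see this, take $x_i\ge0$ and let $y'$ be the reflection of $y$ in the plane midway between $x$ and $x+e_i$. Then

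$$(\mathcal Ju)_x-(\mathcal Ju)_{x+e_i}=\sum_{y_i\le x_i}[\mathcal J(x-y)-\mathcal J(x+e_i-y)](u_y-u_{y'}).$$

The kernel differences are nonnegative and $y_i'\ge|y_i|$. The outward decrements of $u$ thus obey a cooperative linear system with nonnegative initial and boundary data.

Each lattice line consequently carries variation at most $4U$, so $\sum_x|u_{x+y}-u_x|\le C\ell^2|y|$. Write $\langle\cdot\rangle$ for the average over $Q$, and $(Au)_x=\sum_y\mathcal J(y)(u_x-u_{x+y})$. For any set $B$ occupying a fraction $\phi$ of $Q$, equation (8) gives

$$\langle1_B|Au|\rangle\le C\rho\,\phi^{1-\sigma},\qquad E_{\rm int}:=\frac1{4\ell^3}\sum_{x,y\in\mathbb Z^3}\mathcal J(x-y)(u_x-u_y)^2\le C\rho .\tag{12}$$

*Dissipation.* Define $V_t$ by $V_t(\pm1)=0$ and

$$V_t'(u)=\frac{\operatorname{artanh}(m_*u)}{\beta m_*}-u .$$

The function $\psi(y)=\operatorname{artanh}(\sqrt y)/\sqrt y$ is analytic and increasing on $[0,1)$, and $\beta=\psi(m_*^2)$. Hence $V_t'=u(u^2-1)k$, where

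$$k=\frac{m_*^2}{\beta}\int_0^1\psi'\big(m_*^2(1-w+wu^2)\big)\,dw,\qquad k\asymp a,\quad|\partial_tk|\le Ck/t .$$

It follows that $V_t\asymp a(1-u^2)^2$ and $|\partial_tV_t|\le CV_t/t$. The mean value theorem for $\tanh$ turns the droplet equation into

$$\dot u=-\mu\,(Au+V_t'(u)+f),\qquad\mu\asymp1,\qquad f^2\le C(b_0^2/a+t^{-2})\le C\rho/t .\tag{13}$$

The last inequality uses the upper limit on $\tau$ in (2). The energy $E=E_{\rm int}+\langle V_t(u)\rangle$ therefore satisfies

$$\dot E\le-c\langle\dot u^2\rangle+C(E+\rho)/t .$$

Divide the evolution into stages starting at $T_0=t_2,T_1,\dots$. Put $a_j=T_j/\tau$ and $e_j=E(T_j)+\rho$. On $[T_j,\min(2T_j,t_f)]$, Gronwall's inequality gives

$$\sup E+\int\langle\dot u^2+f^2\rangle\,dt\le Ce_j,\qquad e_0\le C(\rho+a_0\theta^2).\tag{14}$$

*Trimming.* If $2T_j\ge t_f$, this stage is the last. Otherwise choose $T_{j+1}\in[\frac32T_j,2T_j]$ at which $\langle\dot u^2\rangle\le Ce_j/T_j$. At that time, replace $u$ by $\min(u,-1)$ wherever $u<1/2$, and restart the droplet equation.

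This operation lowers $u$ and is a nondecreasing function of $u$. It therefore preserves the comparison with $m$, the monotonicity and (12). It also removes all potential energy outside $B=\{u\ge1/2\}\cup\{u\le-1\}$.

On $B$ we have $V_t\le C|V_t'|\,\big|1-|u|\big|$ and $a(1-|u|)^2\le CV_t$. Substituting for $V_t'$ from (13) and using Young's inequality gives

$$\langle1_BV_t\rangle\le C\langle|Au|\rangle+C\langle\dot u^2+f^2\rangle/a .$$

Hence $e_{j+1}\le C\rho+Ce_j/(a_jT_j)$. Since $a_jT_j\ge\Lambda/2$ and $1/T_0\le C\rho$, induction yields

$$e_j\le C\rho\qquad(j\ge1).\tag{15}$$

*Volume lost.* Let $\Phi$ be a smooth nondecreasing function, equal to 0 below $1/2$ and to 1 above $3/4$. Trimming does not change $\langle\Phi(u)\rangle$, which starts at 1.

Let $\phi$ be the fraction of sites with $1/2<u<3/4$. On these sites $|V_t'|\ge ca$, so (12) and (13) imply

$$a\phi\le C\rho\,\phi^{1-\sigma}+C\phi^{1/2}\langle\dot u^2+f^2\rangle^{1/2}.$$

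Therefore

$$\phi\le C(\rho/a)^{1/\sigma}+C\langle\dot u^2+f^2\rangle/a^2 .$$

Moreover, $|\frac d{dt}\langle\Phi(u)\rangle|\le C\phi^{1/2}\langle\dot u^2\rangle^{1/2}$. By (14) and the Cauchy–Schwarz inequality, the loss during stage $j$ is at most

$$Ce_j/a_j+C\big[(\rho/a_j)^{1/\sigma}T_je_j\big]^{1/2}.$$

With (15), the square bracket is bounded by a multiple of $T_j^{1-1/\sigma}$. This decays geometrically because $\sigma<1$. Using $\rho/a_0\asymp(\ln\Lambda)^\sigma/\Lambda$ and $\rho T_0\asymp(\ln\Lambda)^\sigma$, the total loss is at most

$$C\Big[\theta^2+\frac{\ln\Lambda}{\Lambda}+\frac{\ln\Lambda}{\Lambda^{1/(2\sigma)}}+\theta\,(\Lambda^{1-1/\sigma}\ln\Lambda)^{1/2}\Big]\to0 .$$

Thus $u>1/2$ on a fraction $1-o(1)$ of $Q$ at all times. Also $\langle(1-u^2)^2\rangle\le Ce_j/a_j\to0$, uniformly in $j$. Some site therefore has $u\ge1-o(1)$, and the maximum of $u$ is at the centre. ∎

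**Proof of Theorem 1 and of the density law**

Part (a) is contained in Lemma 1. For part (b), apply Lemmas 2 and 3 around every site of the cube of side $\ell$ centred at $x$. With the upper barrier, they give $m/m_*\to\operatorname{sign}X_x$ on that cube, uniformly for $t\ge t_2$. Note that $t_2<2t_*$. The coupling to the rest of the lattice has weight $O(\rho)$, and $b_0\ll m_*$. So $h_x=(Jm)_x+b_x$ has the same limit.

For (3), write $S=m+\zeta$. We have $m_x(t_f)-m_*(t_f)\operatorname{sign}X_x\to0$ in $L^2$. The bounded variables $\zeta_x(t_f)$ are orthogonal at distinct sites, and their conditional means at time $t_1/2$ are exponentially small. Only $m_*(t_f)^2\,\mathbb E[\operatorname{sign}X_x\operatorname{sign}X_y]$ survives, and the Gaussian arcsine identity gives (3).

Adjacent pixels along a unit vector $e$ have opposite signs with limiting probability $\pi^{-1}\arccos\mathcal C(\varepsilon e)$. Since

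$$\mathcal C(\varepsilon e)=1-\frac{\Gamma(5/\sigma)}{6\,\Gamma(3/\sigma)}\,\varepsilon^2+o(\varepsilon^2),$$

dividing by $\varepsilon\xi$ and letting $\varepsilon\to0$ gives (4). ∎

**Proof of Theorem 2**

Let $\langle\cdot\rangle$ now denote the average with weight $e^{-2t\omega(k)}$, and put $D=k_\perp^2+\epsilon k_z^2+\kappa^2$. Rice's formula [19] gives $n_{ab}=\langle k_\perp^2\rangle/2\pi^2$ and $n_c=\langle k_z^2\rangle/\pi^2$. Integration by parts gives $2t\langle k_\perp\cdot\nabla_\perp\omega\rangle=2$ and $2t\langle k_z\partial_z\omega\rangle=1$. Written out, these identities are

$$\frac{n_{ab}}{n_{ab}^0}=1+2tg\Big\langle\frac{k_z^2k_\perp^2}{D^2}\Big\rangle,\qquad\frac{n_c}{n_c^0}=1-4tg\Big\langle\frac{k_z^2(k_\perp^2+\kappa^2)}{D^2}\Big\rangle .$$

The first average is nonnegative and no larger than the second. They are equal when $\kappa=0$. This proves (5). ∎

**Data availability**

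No experiments or simulations were performed. Experimental values are quoted from ref. [3].
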